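\documentclass[preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Saturation of the conductance fluctuations of interfering directed paths
in four and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the conductance, $g$, of the random-sign model of
Nguyen, Spivak and Shklovskii for the strongly localized regime. Simulations
have suggested that the variance of $\ln g$ grows logarithmically with size in
four dimensions, and it has been conjectured that this growth persists in any
finite dimension. We prove that on the hypercubic lattice the variance, and
every higher cumulant, tends to a finite limit in all dimensions $d\ge 4$, with
corrections bounded by a negative power of the size. We also obtain the limiting
distribution: $g/\langle g\rangle$ becomes the square of a gaussian variable
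times two independent factors, one for each contact. The same holds on the
hyper-BCC lattice for $d\ge 5$. The four-dimensional hyper-BCC lattice, on which
the logarithm was observed, is exceptional. There we prove that
$\langle g^2\rangle/\langle g\rangle^2$ grows exponentially with size.
\end{abstract}
\maketitle

\section{Introduction}

In an Anderson insulator the average of $\ln g$ decreases linearly with the
system size $L$. The size dependence of its variance,
\begin{equation}
\sigma^2=\langle \ln^2 g\rangle-\langle \ln g\rangle^2 ,
\end{equation}
is a harder problem. It is linear in one dimension, while in higher dimensions
it results from the interference of exponentially many correlated trajectories.

Nguyen, Spivak and Shklovskii (NSS) \cite{NS85} reduced the problem to a sum
over directed paths with random signs. If the paths are treated as independent
\cite{SE88}, the amplitude is gaussian and $\sigma^2=\pi^2/2$. Medina, Kardar
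and co-workers \cite{MK89,MK92} pointed out that intersections between paths act
as an attraction between replicas. They found $\sigma^2\propto L^{2/3}$ in
two-dimensional (2D) systems, and noted that for $d>3$ the replicas may be bound
or free, depending on the strength of the attraction. Later numerical work has
placed the 2D Anderson model in the universality class of directed polymers
\cite{PS05,SO07,KPZ25}.

Somoza, Prior and Ortu\~no \cite{SP06} carried the simulations to higher
dimensions. They obtained $\sigma^2\propto L^{2/5}$ in three-dimensional (3D)
systems and $\sigma^2\propto\ln L$ for the four-dimensional (4D) NSS model, which
they implemented on a hyper-BCC lattice for computational convenience. They
interpreted the 4D data as independent-path behavior with logarithmic
corrections, and suggested that such corrections may be present in every finite
dimension. The higher cumulants in 4D systems were left undetermined.

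As far as we know, this question has remained open. More recent studies of
the model deal with the ordering of the sign of the amplitude \cite{KH11,BL18}.
Rigorous results for interfering paths concern the free energy on trees
\cite{CD90,DE93,MM23}, and gaussian limits with a random variance have been
found in complex multiplicative chaos and branching Brownian motion
\cite{LR15,HK18}. For lattice polymers with {\it positive} weights the weak
disorder phase is well understood \cite{IS88,Bo89,Ju22}. In particular, the
partition function factorizes into contributions from its two ends
\cite{Si95,Va06,JL26}. These results do not apply to the NSS amplitude, which can
vanish exactly. Its logarithm is sensitive to rare samples with almost complete
cancellation, so even a limit law for $g$ would not exclude a growing $\sigma^2$.

Our aim is to determine the asymptotic distribution of $\ln g$, and all its
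cumulants, for $d\ge4$. We will prove that on the hypercubic lattice
\begin{equation}
\frac{g}{\langle g\rangle}\to\eta^2ZZ' ,\qquad
\sigma^2\to\frac{\pi^2}{2}+2\,{\rm var}(\ln Z)<\infty ,
\label{intro}
\end{equation}
where $\eta$ is a standard gaussian variable and $Z$, $Z'$ describe the
surroundings of the two contacts. Thus there is no logarithmic growth.

In the next section we define the model and state the result precisely. In
section III we sum the effect of the intersections and evaluate it for each
lattice. Section IV deals with the total intensity in a layer, and section V with
the distribution of $g$. In section VI we bound the probability of strong
destructive interference, which allows us to obtain the cumulants in section VII.
We close with a discussion of what is settled and what is not.

\section{Model}

We label the sites of a $d$-dimensional lattice by a layer index $n$ and a
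transverse position $x\in\mathbb{Z}^D$, with $D=d-1\ge3$. A directed path goes
from $(n,x)$ to $(n+1,x+s)$, where $s$ belongs to a set $\mathcal S$ of $z$ steps
whose differences generate $\mathbb{Z}^D$. The hypercubic lattice corresponds to
$\mathcal S=\{0,e_1,\dots,e_D\}$, with $n$ the sum of the $d$ cartesian
coordinates and $x$ the first $D$ of them. The hyper-BCC lattice corresponds to
$\mathcal S=\{0,1\}^D$. The contacts are at $(0,0)$ and $(l,x_l)$, where
$x_l=l\bar s$, $\bar s$ is the mean step, and $l\propto L$ is such that $x_l$ is
a lattice point. On the hypercubic lattice they are opposite corners of a
hypercube.

The site energies are $\epsilon_n(x)W/2$, with independent and equally likely
signs $\epsilon_n(x)=\pm1$. For a hopping element $t$, the conductance is
\cite{MK92,SP06}
\begin{equation}
g=\left(\frac{2t}{W}\right)^{2l}J^2,\qquad
J=\sum_\Gamma\prod_{(n,x)\in\Gamma}\epsilon_n(x),
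\end{equation}
where the sum runs over the $N$ directed paths between the contacts. Different
paths are uncorrelated, so $g/\langle g\rangle=J^2/N$. The integer $J$ may be
zero, and we define the cumulants $\kappa_n$ of $\ln g$ over the samples with
$J\neq0$. We will see that the fraction of excluded samples decreases faster than
any power of $l$.

Each lattice is characterized by a number $\lambda$, defined in section III,
which measures the attraction between replicas. Our main result is the following.
{\it If $\lambda<1$, there is a positive, non-constant random variable $Z$, with
$\langle Z\rangle=1$ and with all the moments of $\ln Z$ finite, such that
\begin{equation}
\sup_u\left|\Pr\left(g/\langle g\rangle\le u\right)
-\Pr\left(\eta^2ZZ'\le u\right)\right|\le Cl^{-c}
\label{law}
\end{equation}
and, for every $n\ge2$,
\begin{equation}
\kappa_n=(-1)^n(n-1)!\,(2^n-1)\,\zeta(n)+2\kappa_n(\ln Z)+O(l^{-c}).
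\label{cumu}
\end{equation}
Here $\eta$, $Z$ and $Z'$ are independent and $Z'$ is distributed as $Z$. The
condition $\lambda<1$ holds on the hypercubic lattice for all $d\ge4$ and on the
hyper-BCC lattice for all $d\ge5$.} We denote by $C$ and $c$ positive constants,
independent of the size, whose values may change from line to line.

It is convenient to allow for a bias $\theta\in\mathbb{R}^D$, $|\theta|\le1$,
and to give each step a probability $p(s)\propto e^{\theta\cdot s}$. We propagate
the amplitude with
\begin{equation}
\psi_{n+1}=T(\epsilon_n\psi_n),\qquad
(T\phi)(x)=\sum_{s}\sqrt{p(s)}\,\phi(x-s),
\label{rec}
\end{equation}
starting from a point source, $\psi_0(x)=\delta_{x,0}$, unless otherwise stated.
The local and total intensities are
\begin{equation}
w_n(x)=\psi_n(x)^2,\qquad Z_n=\sum_xw_n(x)=\|\psi_n\|^2 .
\end{equation}
The average $\langle w_n(x)\rangle$ is the probability $P_n(x)$ that a random
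walk with step distribution $p$ is at $x$ after $n$ steps. All paths with the
same ends have the same weight, so {\it the ratio $w_n(x)/P_n(x)$ does not depend
on $\theta$}. At $(l,x_l)$ it equals $g/\langle g\rangle$. We write
$\langle\cdots\rangle_n$ for the average with the signs of the layers
$0,\dots,n-1$ held fixed.

We will use some standard facts. The mean step $\bar s_\theta$ of the biased walk
covers a neighborhood of $\bar s$ when $\theta$ covers a neighborhood of zero.
Uniformly in $\theta$, one has $P_n(x)\le C(n+1)^{-D/2}$ and, for large $n$, the
local limit theorem \cite{Ri58,BR76}
\begin{equation}
P_n(x)=\varphi_n(y)\exp\left[O\left(n^{-1/2}+|y|^3/n^2\right)\right],\qquad
y=x-n\bar s_\theta,\quad |y|\le n^{2/3},
\label{llt}
\end{equation}
where $\varphi_n$ is the centered gaussian density with the covariance of the
walk. By Hoeffding's inequality, the probability that $|y|>u$ is at most
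$Ce^{-cu^2/n}$. For independent signs $\epsilon_j$, fixed vectors $v_j$ and a
quadratic polynomial $F$ in the signs,
\begin{equation}
\Big\langle\Big\|\sum_j\epsilon_jv_j\Big\|^4\Big\rangle
\le3\Big(\sum_j\|v_j\|^2\Big)^2,\qquad
\langle F^4\rangle\le81\langle F^2\rangle^2 .
\label{bon}
\end{equation}
The first inequality follows by expansion and the second is Bonami's \cite{OD14}.
Finally, any variable $F\ge0$ obeys the Paley--Zygmund inequality
\begin{equation}
\Pr\left(F\ge\langle F\rangle/2\right)\ge
\langle F\rangle^2/\left(4\langle F^2\rangle\right).
\label{pz}
\end{equation}

\section{Intersections between paths}

Squaring Eq.\ (\ref{rec}) and averaging over layer $n$, we get
\begin{align}
\langle w_{n+1}(x')\rangle_n&=\sum_xw_n(x)\,p(x'-x),\label{first}\\
\langle w_{n+1}(x')w_{n+1}(y')\rangle_n&=
\sum_{x,y}w_n(x)w_n(y)\,(\mathcal Q+\mathcal X)(x,y;x',y'),\label{second}
\end{align}
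where $\mathcal Q=p(x'-x)p(y'-y)$ describes two free particles and
\begin{equation}
\mathcal X=2(1-\delta_{x,y})\sqrt{p(x'-x)\,p(x'-y)\,p(y'-x)\,p(y'-y)}
\end{equation}
is their attraction. Each particle is a pair of paths, as in Ref.\
\onlinecite{MK92}, and $\mathcal X$ exchanges the partners. Terms with $x'\ne y'$
appear when two sites share more than one forward neighbor. They are present on
the hyper-BCC lattice, but not on the hypercubic one. By Eq.\ (\ref{first}),
$Z_n$ is a non-negative martingale, and so it converges almost surely. Its limit
for $\theta=0$ is the variable $Z$ of Eq.\ (\ref{law}).

Let $Q(r,r')$ and $X(r,r')$ be the same kernels for the relative coordinate,
obtained by summing over the final pairs with $x'-y'=r'$ at fixed $x-y=r$. Since
$D\ge3$, the Green function $G=\sum_{n\ge0}Q^n$ is bounded, positive and
continuous in $\theta$. The kernel $X$ has finitely many non-zero entries, and its
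non-zero rows are those in the set $\mathcal R$ of non-zero differences of steps.
We define $\lambda$ as the largest eigenvalue, at $\theta=0$, of the finite
positive matrix
\begin{equation}
M(r,r')=(XG)(r,r'),\qquad r,r'\in\mathcal R .
\end{equation}

\subsection{Moments for $\lambda<1$}

Let $\lambda<\lambda_1<1$. By continuity, $\|M^k\|\le C\lambda_1^k$ for all
small $\theta$. Hence the row sums of $(GX)^k$ and the column sums of $(XG)^k$ are
at most $C\lambda_1^k$. We claim that, uniformly in the positions and in small
$\theta$,
\begin{equation}
\langle w_n(x)w_n(y)\rangle\le\frac{C}{(n+1)^{D}},\qquad
\sum_x\langle w_n(x+r)w_n(x)\rangle\le\frac{C}{(n+1)^{D/2}} .
\label{mom}
\end{equation}
To see this, we expand $(\mathcal Q+\mathcal X)^n$. A term with $k$ factors
$\mathcal X$ contains $k+1$ free stretches $\mathcal Q^j$, and at least one of
them has $j+1\ge(n+1)/(k+1)$. We bound the entries of this stretch by
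$C[(k+1)/(n+1)]^D$, and sum without restriction over its end points and over the
lengths of the other stretches. If it is preceded by $i$ factors $\mathcal X$,
the part to its left gives a row sum of $(GX)^i$. By translation invariance, the
part to its right gives a column sum of $(XG)^{k-i}$. The total is at most
$C(n+1)^{-D}\sum_k(k+1)^{D+1}\lambda_1^k$, which is the first bound. The second
one follows in the same way from $(Q+X)^n$, with $Q^j\le C(j+1)^{-D/2}$.

Equation (\ref{mom}) has two consequences. First, for large $n$,
\begin{equation}
\langle w_n(x)^2\rangle\le CP_n(x)^2\qquad{\rm if}\quad|x/n-\bar s|\le c .
\label{kurt}
\end{equation}
Indeed, the ratio of the two sides does not depend on the bias, and for the bias
with $\bar s_\theta=x/n$ we have $P_n(x)\ge cn^{-D/2}$.

Second, if $f(x)$ is a random function independent of the signs that determine
$w_m$, then for $k\le m$
\begin{equation}
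\Big\langle\Big(\sum_xf(x)\left[w_m(x)-\langle w_m(x)\rangle_k\right]\Big)^2
\Big\rangle\le\frac{C}{(k+1)^{1/2}}\,\sup_x\langle f(x)^2\rangle .
\label{self}
\end{equation}
To prove it, let $f_n(x)=\sum_yP_{m-n}(y-x)f(y)$. The sum on the left is the
sum, over $k\le n<m$, of the mutually orthogonal terms
$\sum_xf_{n+1}(x)[w_{n+1}(x)-\langle w_{n+1}(x)\rangle_n]$. Only the part
$\mathcal X$ of Eq.\ (\ref{second}) contributes to the mean square of such a term.
By the second bound in Eq.\ (\ref{mom}), this mean square is at most
$C(n+1)^{-D/2}\sup\langle f^2\rangle$, and summing over $n$ gives Eq.\
(\ref{self}).

Taking $f=1$, we find $\langle Z_n^2\rangle\le C$ for all small $\theta$, as well
as $\langle(Z-Z_k)^2\rangle\le Ck^{-1/2}$. Thus $\langle Z\rangle=1$. Adding the
variances of the increments of $Z_n$, we obtain
\begin{equation}
\langle Z^2\rangle=1+\sum_{k\ge1}\sum_r(GX)^k(0,r)>1 .
\label{z2}
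\end{equation}

\subsection{Hypercubic lattice}

Here two sites share at most one forward neighbor, so
$X(r,r')=2d^{-2}\delta_{r',0}$ for $r\in\mathcal R$. The matrix $M$ has rank one
and $\lambda=2d^{-2}\sum_{r\in\mathcal R}G(0,r)$. The identity $G=1+GQ$ at the
origin turns this into $\lambda=2(I_d-1)$, where
\begin{equation}
I_d=\left(1-\frac1d\right)G(0,0)
=\int_{[0,2\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac{1}{1-\phi_d(k)}
\end{equation}
and $\phi_d$ is the mean of $\cos(k_i-k_j)$ over all pairs $i<j$. The function
$\phi_d$ is also the mean of $\phi_4$ over all choices of four of the $d$ angles.
Since $1/(1-\phi)$ is convex, $I_d\le I_4$. For $d=4$ the twelve vectors of
$\mathcal R$ are the nearest neighbors of an FCC lattice, so $I_4$ is Watson's
integral \cite{Wa39}, $I_4=9\,\Gamma(1/3)^6/(2^{14/3}\pi^4)=1.34466\ldots$
Therefore
\begin{equation}
\lambda\le2(I_4-1)=0.6893\ldots\qquad(d\ge4),
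\end{equation}
with equality for $d=4$. As $(GX)(0,r)=\lambda\delta_{r,0}$, Eq.\ (\ref{z2})
gives $\langle Z^2\rangle=1/(1-\lambda)$.

\subsection{Hyper-BCC lattice}

Let $r\in\mathcal R$ have $k\ge1$ components equal to $\pm1$ and the rest zero.
Two sites separated by $r$ share $2^{D-k}$ forward neighbors, and the row sum of
$X$ is $f(r)=2\cdot4^{-k}$. For all $r\in\mathbb Z^D$ this row sum can be written
as $f(r)=2[\prod_jh(r_j)-\delta_{r,0}]$, with $h(0)=1$, $h(\pm1)=1/4$ and $h=0$
otherwise.

Under $Q$ the components of $r$ perform independent walks, with steps $0,1,-1$ of
probabilities $1/2,1/4,1/4$. After $n$ steps from the origin, the probability
that one such walk is at the origin and the average of $h$ are, respectively,
\begin{equation}
b_n=4^{-n}\binom{2n}{n},\qquad a_n=\frac{3n+2}{2n+2}\,b_n .
\end{equation}
The normalized row $X(r,\cdot)/f(r)$ sets the $k$ non-zero components to zero,
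and advances each of the others by one step of this walk. Hence
\begin{equation}
\frac{(Mf)(r)}{f(r)}=2\sum_{n\ge0}t_n,\qquad
t_n=a_n^ka_{n+1}^{D-k}-b_n^kb_{n+1}^{D-k}.
\end{equation}
By the Perron--Frobenius theorem, $\lambda$ lies between the smallest and the
largest of these ratios. The first term is $t_0=(5/8)^{D-k}-(1/2)^{D-k}$. For
$n\ge1$ both $b_n$ and $a_n-b_n$ are non-increasing, so
\begin{equation}
a_{n+1}^D-b_{n+1}^D\le t_n\le a_n^D-b_n^D .
\end{equation}

For $0\le b\le a\le5/8$, the difference $a^j-b^j$ is non-increasing in $j\ge2$,
because $u^j(1-u)$ increases on $[0,2/3]$. Thus $t_0\le9/64$ and, if $D\ge4$,
$t_n\le a_n^4-b_n^4$ for $n\ge1$. We evaluate this bound for $n=1$, and use
$a_n\le3b_n/2$ and $b_n^2\le1/(\pi n)$ for $n\ge2$. This gives
\begin{equation}
\lambda\le2\left[\frac{9}{64}+\frac{369}{4096}
+\frac{65}{16}\left(\frac16-\frac1{\pi^2}\right)\right]<0.993\qquad(d\ge5).
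\end{equation}

For $D=3$ we have instead $\sum_nt_n\ge\sum_{n\ge1}(a_n^3-b_n^3)$. This is an
equality for $k=3$, and for $k=1,2$ it follows from $t_0\ge1/8>a_1^3-b_1^3$.
Watson's BCC integral \cite{Wa39},
$\sum_{n\ge0}b_n^3=\Gamma(1/4)^4/(4\pi^3)=1.39320\ldots$, shows that
$\sum_{n\ge3}b_n^3>0.215$. Since $a_n\ge11b_n/8$ for $n\ge3$,
\begin{equation}
\lambda\ge\frac{2}{512}\,(61+37+819\times0.215)>1.07\qquad(d=4).
\end{equation}

In this last case the replicas are bound. With $G_y=\sum_ny^nQ^n$, the
restriction of $yXG_y$ to $\mathcal R$ still has an eigenvalue larger than one for
some $y<1$. Writing $F(n,x)=\langle w_n(x)^2\rangle$, we get
$\sum_{n,x}y^nF(n,x)=\sum_k[G_y(yXG_y)^k](0,0)=\infty$. Only $(n+1)^3$ sites are
reached in layer $n$, so $F(n,x)>1$ for some $(n,x)$. The kernel
$\mathcal Q+\mathcal X$ is non-negative, whence $F(n+n',x+x')\ge F(n,x)F(n',x')$.
By reflection symmetry $F(n,x)=F(n,x_{2n}-x)$, and so $F(2n,x_{2n})>1$. Repeating
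this block we conclude that
\begin{equation}
\langle g^2\rangle/\langle g\rangle^2\ge F(l,x_l)\ge c\,e^{cl}
\qquad(\mbox{4D hyper-BCC}).
\label{bound}
\end{equation}

\section{Fluctuations of the total intensity}

We now show that $Z_n$ is rarely small. In this section we make no assumption on
$\lambda$. We only suppose that, for the point source and some $0<\delta<1$,
\begin{equation}
\Pr(Z_n\ge\delta)\ge\delta\qquad\mbox{for all }n,
\label{hyp}
\end{equation}
and we prove that
\begin{equation}
\big\langle(\inf_nZ_n)^{-\gamma}\big\rangle\le C,
\label{neg}
\end{equation}
with $\gamma>0$ and $C$ depending only on $\delta$ and on the lattice. If
$\lambda<1$, Eq.\ (\ref{hyp}) holds uniformly for small $\theta$, by Eq.\
(\ref{pz}). The idea of restarting the process each time it falls by a fixed
factor is taken from the work of Junk on positive weights \cite{Ju22}. The
additional difficulty here is that interference in a single layer may suppress
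the intensity by a very large factor.

Consider any initial amplitude of finite support with $Z_0=1$. Let
$\beta=\delta^3/120$, and let $\tau$ be the first $n$ with $Z_n<\beta$. We first
show that
\begin{equation}
\Pr(\tau=\infty)\ge\beta .
\label{surv}
\end{equation}
By linearity $\psi_n=\sum_x\epsilon_0(x)\psi_0(x)\phi_x$, where the vectors
$\phi_x$ do not depend on layer 0, and $\|\phi_x\|^2$ is distributed as the total
intensity of a point source. The sum of $w_0(x)$ over the sites with
$\|\phi_x\|^2\ge\delta$ lies in $[0,1]$ and has mean at least $\delta$. It is thus
at least $\delta/2$ with probability at least $\delta/2$. In that case, Eqs.\
(\ref{bon}) and (\ref{pz}) applied to layer 0 give $Z_n\ge\delta^2/4$ with
probability at least $1/12$. So $\Pr(Z_n\ge\delta^2/4)\ge\delta/24$. On the other
hand, the martingale property gives
$\Pr(\tau\le n,\,Z_n\ge\delta^2/4)\le4\beta/\delta^2=\delta/30$. Hence
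$\Pr(\tau>n)\ge\delta/120\ge\beta$ for all $n$, which proves Eq.\ (\ref{surv}).

Next we show that only an extended amplitude can be strongly suppressed in one
layer. In Fourier space $T$ multiplies by
$\hat T(k)=\sum_s\sqrt{p(s)}\,e^{ik\cdot s}$. Choose an integer vector $v$ for which
the numbers $v\cdot s$ are all different. Along any line $k+\omega v$, $|\hat T|$
is the modulus of a polynomial in $e^{i\omega}$ of fixed degree $\nu\ge1$, whose
leading coefficient has modulus at least $\min_s\sqrt{p(s)}$. Thus
$|\hat T|\le\rho$ requires $e^{i\omega}$ to be within $C\rho^{1/\nu}$ of a root.
Averaging over $k$, we see that $|\hat T|\le\rho$ in a fraction at most
$C\rho^{1/\nu}$ of the Brillouin zone. For $\|\phi\|=1$, we split the Fourier
integral for $\phi(x)$ into this region and the rest. The Schwarz inequality gives
$|\phi(x)|\le C\rho^{1/(2\nu)}+\|T\phi\|/\rho$. Taking $\rho=u^{1/4}$ and
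$\mu=1/(4\nu)$, we find for $u\le1$
\begin{equation}
\|T\phi\|^2\le u\quad\Longrightarrow\quad\max_x\phi(x)^2\le Cu^\mu .
\label{ext}
\end{equation}
In particular $T\phi\ne0$, and $Z_n$ never vanishes.

Fix the layers before $n$. The ratio $R_n=Z_{n+1}/Z_n$ is a quadratic polynomial
in the signs of layer $n$, with mean one and values in $(0,z]$. By Eq.\
(\ref{second}), its variance satisfies $v_n\le C\max_xw_n(x)/Z_n$. For $u\le1/2$,
Eq.\ (\ref{bon}) shows that $R_n<u$ has probability at most $Cv_n^2$. By Eq.\
(\ref{ext}), this event is impossible unless $v_n\le Cu^\mu$. In all cases,
therefore,
\begin{equation}
\Pr(R_n<u\,|\,\mbox{layers before }n)\le Cu^\mu v_n .
\label{drop}
\end{equation}

To sum over $n$ we use the identity
$\sqrt R=(1+R)/2-(R-1)^2/[2(1+\sqrt R)^2]$. It gives
$\langle\sqrt{Z_{n+1}}\rangle_n\le(1-cv_n)\sqrt{Z_n}$, and hence
$\sum_n\langle v_n\sqrt{Z_n}\rangle\le C$. Since $Z_n\ge\beta$ for $n<\tau$, we
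get $\langle\sum_{n<\tau}v_n\rangle\le C$. The event $Z_\tau<u\beta$ requires
$R_n<u$ for some $n<\tau$, so by Eq.\ (\ref{drop}) its probability is at most
$Cu^\mu$. Together with Eq.\ (\ref{surv}), this yields
\begin{equation}
\left\langle Z_\tau^{-\gamma}\,{\bf 1}_{\tau<\infty}\right\rangle\le
\beta^{-\gamma}\left(1-\beta+\frac{C\gamma}{\mu-\gamma}\right)\le1-\frac\beta2
\label{contr}
\end{equation}
for a sufficiently small $\gamma$, independent of the initial amplitude.

We now put $\tau_0=0$ and let $\tau_{j+1}$ be the first layer after $\tau_j$ with
$Z_n<\beta Z_{\tau_j}$. Equations (\ref{surv}) and (\ref{contr}) apply afresh at
each $\tau_j$. So there is almost surely a last finite $\tau_j$, and for it
$\inf_nZ_n\ge\beta Z_{\tau_j}$. Summing over $j$, we obtain
$\langle(\inf_nZ_n)^{-\gamma}\rangle\le\beta^{-\gamma}\sum_j(1-\beta/2)^j$, which
is Eq.\ (\ref{neg}).

This has a direct consequence for a wide second contact, since $Z_l$ at
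$\theta=0$ is proportional to the transmission summed over all the sites of
layer $l$. If $Z>0$ with non-zero probability, then $\inf_nZ_n>0$ on that event
and Eq.\ (\ref{hyp}) holds. Equation (\ref{neg}) and the martingale inequality
$\Pr(\sup_nZ_n>u)\le1/u$ then show that $\sup_n|\ln Z_n|$ has all its moments
finite. So, {\it on any lattice, either $Z_l\to0$ almost surely or all the
cumulants of $\ln Z_l$ have finite limits}.

\section{Distribution of the conductance}

From now on we assume $\lambda<1$ and $l$ large, and we take $\theta=0$ unless
otherwise stated. We cut the sample at layer $m=\lfloor l/2\rfloor$ and put
$m'=l-m$. Let $\psi'$ be the amplitude propagated backwards from the second
contact, with positions measured from that contact. It obeys the same recursion
as $\psi$, and
\begin{equation}
\frac{J}{\sqrt N}=\sum_x\epsilon_m(x)A(x),\qquad
A(x)=\frac{\psi_m(x)\,\psi'_{m'}(x_l-x)}{\sqrt{P_l(x_l)}} .
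\label{cut}
\end{equation}
The quantities $\psi_m$, $\psi'_{m'}$ and $\epsilon_m$ involve different layers
and are independent. We define $Z$ and $Z'$ by continuing each recursion beyond
the cut with new independent signs. As $P_l(x_l)\ge cl^{-D/2}$, Eq.\ (\ref{mom})
gives
\begin{equation}
\sum_x\langle A(x)^4\rangle\le Cl^{-D/2}.
\label{a4}
\end{equation}

For fixed $A$, the sum (\ref{cut}) has variance $S=\sum_xA(x)^2$. We show that
$S$ factorizes, like the partition function of a polymer \cite{Si95,Va06}. Let
$k=\lfloor l^{2/5}\rfloor$. In $S$ we first replace $w_m$ by
$\langle w_m\rangle_k$, using Eq.\ (\ref{self}) with
$f(x)=w'_{m'}(x_l-x)/P_l(x_l)$. Then we do the same with $w'_{m'}$, using
$f(y)=\langle w_m(x_l-y)\rangle_k/P_l(x_l)$. In both cases
$\langle f^2\rangle\le C$ by Eq.\ (\ref{mom}), and the mean square error is at most
$Ck^{-1/2}$. What remains is
\begin{equation}
\sum_{x,y}w_k(x)\,w'_k(y)\,\frac{P_{l-2k}(x_l-x-y)}{P_l(x_l)}
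=Z_kZ'_k\left[1+O(l^{-1/5})\right],
\end{equation}
where we have used Eq.\ (\ref{llt}) and $|x|,|y|\le Ck$. Since
$\langle(Z-Z_k)^2\rangle\le Ck^{-1/2}$, we arrive at
\begin{equation}
\langle(S-ZZ')^2\rangle\le Cl^{-1/5}.
\label{fact}
\end{equation}

By Eqs.\ (\ref{neg}), (\ref{a4}) and (\ref{fact}), the inequalities
\[
ZZ'\ge l^{-1/40},\qquad|S-ZZ'|\le l^{-1/20},\qquad\sum_xA(x)^4\le l^{-1}
\]
hold except with probability $Cl^{-c}$. Suppose that they do, and let only layer
$m$ be random. By the Berry--Esseen theorem \cite{BR76}, the distribution function
of the sum (\ref{cut}) differs from that of $\eta\sqrt S$ by at most
\[
CS^{-3/2}\sum_x|A(x)|^3\le CS^{-1}\Big(\sum_xA(x)^4\Big)^{1/2}\le Cl^{-c}.
\]
Moreover $S/(ZZ')=1+O(l^{-1/40})$, so replacing $S$ by $ZZ'$ changes the gaussian
distribution function by $O(l^{-1/40})$. Averaging over the remaining signs
proves Eq.\ (\ref{law}).

\section{Destructive interference}

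Equation (\ref{law}) does not yet control the variance. It leaves room for a
fraction $l^{-c}$ of samples with $|J|$ of order one, which would contribute
$l^{2-c}$ to $\sigma^2$. In this section we prove that
\begin{equation}
\Pr\left(g/\langle g\rangle<e^{-K^9}\right)\le Ce^{-cK},\qquad
K=\lceil\ln^2l\rceil .
\label{small}
\end{equation}
We call an event negligible if its probability is at most $Ce^{-cK}$. A union of
$O(K)$ such events is again negligible.

The argument is of the Littlewood--Offord type \cite{Er45}. We look for many
terms of widely different magnitudes in Eq.\ (\ref{cut}), because at most one
choice of their signs can then produce a cancellation. Let $y_0$ be a lattice
point closest to $m\bar s$, and let
\begin{equation}
y_i=y_0+i\lfloor K^3\sqrt l\rfloor e_1,\qquad i=1,\dots,K .
\end{equation}
According to Eq.\ (\ref{llt}), the averages
$B_i=\langle A(y_i)^2\rangle=P_m(y_i)P_{m'}(x_l-y_i)/P_l(x_l)$ satisfy
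\begin{equation}
\ln B_i=-q\,i^2K^6-(D/2)\ln l+O(1),
\label{prof}
\end{equation}
where $q$ does not depend on $i$ and lies between two positive constants. We will
show that, outside a negligible event, at least $cK$ of the indices obey
\begin{equation}
e^{-CK^2}B_i\le A(y_i)^2\le e^KB_i .
\label{good}
\end{equation}
By Markov's inequality, the failure of the upper bound for any $i$ is negligible.
For the lower bound we have to separate the $K$ amplitudes into independent parts.

For a given $i$, we use the bias with mean step $s_i=y_i/m$, which tends to zero
as $l$ grows. In this and the next two paragraphs $\psi$, $w$, $Z_h$ and $P$
refer to this bias. Let $h=\lfloor m/2\rfloor$. By Eq.\ (\ref{neg}), the event
$Z_h<e^{-K}$ is negligible. The intensity in layer $h$ outside the ball
$|x-hs_i|\le K\sqrt l$ has mean at most $Ce^{-cK^2}$, so the event that it exceeds
$e^{-K}/2$ is also negligible. Inside the ball, Eq.\ (\ref{llt}) gives
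$P_{m-h}(y_i-x)\ge e^{-CK^2}$. Hence, outside a negligible event,
\begin{equation}
V_i\equiv\langle w_m(y_i)\rangle_h=\sum_xw_h(x)P_{m-h}(y_i-x)\ge e^{-CK^2}.
\label{vi}
\end{equation}

Define tube $i$ as the set of sites with $h\le n\le m$ and
$|x-ns_i|\le K^2\sqrt l$. The axes of different tubes are at least
$K^3\sqrt l/3$ apart in every layer, so the tubes are disjoint. We write
$\psi_m(y_i)=\chi_i+\tilde\chi_i$, where $\chi_i$ collects the paths that stay in
tube $i$ from layer $h$ on. Since different paths are uncorrelated,
$\langle\tilde\chi_i^2\rangle$ is at most the probability that the walk is outside
the tube in one of these layers, which is less than $Cle^{-cK^4}$. So, outside a
negligible event,
\begin{equation}
\langle\tilde\chi_i^2\rangle_h\le e^{-K^3},\qquad\tilde\chi_i^2\le e^{-K^3}.
\label{leak}
\end{equation}

Fix the layers before $h$ in such a way that Eq.\ (\ref{vi}) and the first
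inequality in Eq.\ (\ref{leak}) hold. A path in $\chi_i$ and a path in
$\tilde\chi_i$ differ in some layer $h\le n<m$, and therefore
$\langle\chi_i^2\rangle_h=V_i-\langle\tilde\chi_i^2\rangle_h\ge V_i/2$. To bound the
fourth moment we write $\chi_i=\sum_x\epsilon_h(x)\psi_h(x)\Phi(x)$, where $x$ runs
over the section of the tube and $\Phi(x)$ sums the paths from $(h,x)$ to
$(m,y_i)$ inside it. Every set of four paths contributes a non-negative amount to
$\langle\Phi(x)^4\rangle$. We may thus remove the restriction to the tube and apply
Eq.\ (\ref{kurt}), which gives $\langle\Phi(x)^4\rangle\le CP_{m-h}(y_i-x)^2$. Then
Eq.\ (\ref{bon}) and the Schwarz inequality yield
\begin{equation}
\langle\chi_i^4\rangle_h\le3\sum_{x,y}w_h(x)w_h(y)
\langle\Phi(x)^2\Phi(y)^2\rangle\le CV_i^2 .
\end{equation}
By Eq.\ (\ref{pz}), $\chi_i^2\ge V_i/4$ with conditional probability at least $c$.

The same construction from the second contact produces variables $\chi'_i$ and
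$V'_i$. Once the layers between the contacts and the tubes are fixed, the $2K$
variables $\chi_i$ and $\chi'_i$ depend on disjoint sets of signs and are
independent. By Hoeffding's inequality, outside a negligible event there are at
least $cK$ indices with both $\chi_i^2\ge V_i/4$ and $\chi_i'^2\ge V'_i/4$. For
these indices Eqs.\ (\ref{vi}) and (\ref{leak}) give
$w_m(y_i)/P_m(y_i)\ge e^{-CK^2}$, and likewise for the backward amplitude. These
two ratios do not depend on the bias, and their product is $A(y_i)^2/B_i$. This
proves Eq.\ (\ref{good}).

The set of indices that obey Eq.\ (\ref{good}) does not depend on layer $m$.
Suppose that it has $j\ge cK$ elements. By Eq.\ (\ref{prof}), the corresponding
$|A(y_i)|$ decrease at least by a factor of two from one index to the next, and
all of them exceed $e^{-CK^8}\ge e^{-K^9/2}$. We now fix all the signs in the
sample except the $j$ signs $\epsilon_m(y_i)$. The $2^j$ values of $J/\sqrt N$ are
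then separated by at least twice the smallest of these coefficients. So at most
one of them has modulus less than $e^{-K^9/2}$, and its probability is $2^{-j}$.
This completes the proof of Eq.\ (\ref{small}), which also bounds the probability
that $J=0$.

\section{Variance and higher cumulants}

We can now compare the moments of $Y_l=\ln(g/\langle g\rangle)$ with those of
$Y=\ln\eta^2+\ln Z+\ln Z'$. Let us first clip both variables to the interval
$[-K^9,K^9]$. By Eq.\ (\ref{law}), their $n$-th moments then differ by at most
$CK^{9n}l^{-c}$.

The clipping has very little effect. The variable $Y$ has exponentially bounded
tails, by Eq.\ (\ref{neg}) and $\langle Z\rangle=1$. The event $|Y_l|>K^9$ is
negligible, by Eq.\ (\ref{small}) and Markov's inequality. Furthermore,
$1\le|J|\le N\le z^l$ whenever $J\neq0$, so that $|Y_l|\le l\ln z$. Excluding the
samples with $J=0$ and removing the clipping thus change the $n$-th moment by
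$O(l^ne^{-cK})$, which is smaller than any power of $l$. After a slight reduction
of $c$ to absorb the powers of $K$, every moment of $Y_l$ is within $O(l^{-c})$ of
the corresponding moment of $Y$. The same is then true of the cumulants.

The three terms in $Y$ are independent and their cumulants add. Those of
$\ln\eta^2$ follow from $\langle|\eta|^{2u}\rangle=2^u\Gamma(u+1/2)/\Gamma(1/2)$,
and we obtain Eq.\ (\ref{cumu}). In particular,
\begin{align}
\sigma^2&=\pi^2/2+2\,{\rm var}(\ln Z)+O(l^{-c}),\\
\kappa_3&=-14\,\zeta(3)+2\,\kappa_3(\ln Z)+O(l^{-c}),
\end{align}
and the difference $\langle\ln g\rangle-\ln\langle g\rangle$ also has a finite
limit. By Eq.\ (\ref{z2}), $Z$ is not constant, so the limiting variance is
strictly larger than the independent-path value $\pi^2/2$. The limiting
distribution of $\ln g$ is not gaussian, since $\Pr(Y<y)\ge ce^{y/2}$ for $y<0$.

The size of the contact effect can be seen in the second moment of $g$. From Eqs.\
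(\ref{cut}), (\ref{a4}) and (\ref{fact}),
\begin{equation}
\frac{\langle g^2\rangle}{\langle g\rangle^2}
=3\langle S^2\rangle-2\sum_x\langle A(x)^4\rangle\to3\langle Z^2\rangle^2 .
\end{equation}
On the hypercubic lattice this limit is $3/(3-2I_d)^2$. In 4D systems it equals
$31.08\ldots$, to be compared with the value 3 for independent paths.

\section{Discussion and conclusions}

Table I collects the results for the two families of lattices. On the hypercubic
lattice, all the cumulants of $\ln g$ beyond the mean saturate in every dimension
$d\ge4$. This replaces the logarithmic law proposed for the NSS model in Ref.\
\onlinecite{SP06}, and determines the size dependence of the cumulants left open
there. The conjecture that logarithmic corrections survive in any finite
dimension is false for both families. The independent-path approximation gives
the correct size dependence, but it misses the contact factors $Z$ and $Z'$.

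\begin{table}
\caption{Attraction parameter $\lambda$ and large size behavior of the NSS model.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Lattice&$d$&$\lambda$&$\langle g^2\rangle/\langle g\rangle^2$&
$\sigma^2,\kappa_3,\kappa_4,\dots$\\
\hline
hypercubic&4&$0.6893\ldots$&$31.08\ldots$&finite limits\\
hypercubic&$\ge5$&$<0.69$&$3/(1-\lambda)^2$&finite limits\\
hyper-BCC&4&$>1.07$&exponential growth&not determined\\
hyper-BCC&$\ge5$&$<0.993$&finite limit&finite limits\\
\end{tabular}
\end{ruledtabular}
\end{table}

Our results do not contradict the data of Ref.\ \onlinecite{SP06}, but they change
their interpretation. In four dimensions the hyper-BCC lattice is not equivalent
to the hypercubic one. It allows pairs of paths to exchange partners without
meeting at a site, and Eq.\ (\ref{bound}) shows that its replicas are bound, not
free. A bound state of four replicas does not by itself determine the behavior of
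$\ln g$, and we have not obtained the asymptotic variance on this lattice. For a
wide second contact, section IV shows that the variance can be unbounded there
only if the typical transmission becomes a vanishing fraction of its average.

The method does not extend to $d\le3$, where $G$ diverges, and so it says nothing
about the exponent in 3D systems. Nor does it cover the Anderson model with a
box distribution, in which nearly resonant sites give the paths very different
weights. Within the NSS model, it would be interesting to know whether Eqs.\
(\ref{law}) and (\ref{cumu}) hold whenever $Z>0$, and whether the 4D hyper-BCC
lattice satisfies this weaker condition.

\end{document}
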